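\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\Sph}{{\mathbb{S}^2}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\frakR}{\mathfrak{R}}
\newcommand{\frakS}{\mathfrak{S}}
\newcommand{\DS}{\Delta_{\Sph}}
\newcommand{\DO}{\Delta_{\calO}}
\newcommand{\av}{\mathrm{av}}
\newcommand{\np}{\mathbf{n}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[Band invariants of the Dirichlet to Neumann operator]{A short proof of the cluster asymptotics of the Dirichlet to Neumann operator on the two-sphere}
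\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of P\'erez-Esteva, Uribe and Villegas-Blas on the eigenvalue clusters of the Dirichlet to Neumann operator of $-\Delta+q$ in the unit ball. For smooth potentials and smooth test functions, we obtain the expansion to all orders and its first three coefficients. Some constants in the original statement need correcting, as a constant potential shows. The Berezin symbol of the operator is read off from a scalar first order differential equation, and the traces follow from Taylor's formula. Stationary phase, Toeplitz operators and the pseudodifferential functional calculus are not needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting and background}

Let $\Ball\subset\R^3$ be the unit ball and $\Sph$ its boundary. Fix a real $q\in C^\infty(\overline\Ball)$ for which the Dirichlet problem
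\[
(-\Delta+q)u=0\ \text{ in }\Ball,\qquad u|_{\Sph}=f
\]
is uniquely solvable. The Dirichlet to Neumann operator is $\Lambda_qf=\partial_ru|_{\Sph}$. On the space $\calH_k$ of spherical harmonics of degree $k$, which has dimension $d_k=2k+1$, we have $\Lambda_0=k$. Hence the \emph{nonnegative} Laplacian of the sphere is $\DS=\Lambda_0^2+\Lambda_0$.

List the eigenvalues of $\Lambda_q$ as $\lambda_1\le\lambda_2\le\cdots$ and write
\[
\lambda_{k^2+j}=k+\mu_{k,j},\qquad 1\le j\le d_k .
\]
The shifts $\mu_{k,j}$ are $O(1/k)$, so the spectrum forms clusters. The coefficients in the expansion of the distribution of the $k\mu_{k,j}$ are the \emph{band invariants}. Their theory goes back to Weinstein \cite{W}, Colin de Verdi\`ere \cite{CdV} and Guillemin \cite{G}, and Uribe \cite{U} introduced Berezin symbols as a way to compute them. The first three band invariants of $\Lambda_q$ are the subject of the paper \cite{PUV} of P\'erez-Esteva, Uribe and Villegas-Blas, whose derivation is the only one we know. Our purpose is to simplify it.

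Let $\Psi^m$ denote the classical pseudodifferential operators ($\Psi$DOs) of order $m\in\mathbb Z$ on $\Sph$, and $\sigma_P$ the principal symbol of $P$. Our Poisson bracket is $\{a,b\}=\partial_xa\cdot\partial_\xi b-\partial_\xi a\cdot\partial_xb$, so that $\sigma_{[P,R]}=i\{\sigma_P,\sigma_R\}$. We use elliptic regularity, the basic calculus of $\Psi$DOs depending smoothly on parameters \cite{T}, and two standard facts.
\begin{itemize}
\item[(A)] $\Lambda_q$ is self-adjoint, belongs to $\Psi^1$, and has principal symbol $|\xi|$; see \cite{LU,NSU}.
\item[(B)] (Egorov's theorem \cite{T}.) If $P\in\Psi^m$, then $P(t)=e^{it\Lambda_0}Pe^{-it\Lambda_0}$ is a smooth family in $\Psi^m$ with principal symbol $\phi_t^*\sigma_P$, where $\phi_t$ is the unit speed geodesic flow on $T^*\Sph\setminus0$.
\end{itemize}
No result of \cite{PUV} or of the theory of band invariants is assumed.

\subsection{The main results}

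Let $\calO$ be the space of oriented great circles. We identify it with a unit sphere by the map $(x,\xi)\mapsto w=x\times\xi/|\xi|$. It carries a gradient $\nabla$, a nonnegative Laplacian $\DO$ and an invariant probability measure $dw$. For real $u\in C^\infty(\calO)$ put
\[
D_2(u,u)=\tfrac14|\Hess u|^2-\tfrac18(\DO u)^2 .
\]
In a stereographic coordinate $z$, with $\nu=1+|z|^2$, this is $\frac18|\nu^2u_{zz}+2\nu\bar zu_z|^2$, as in \cite{PUV}.

The Radon transform $\calI(f)(w)$ is the mean of $f$ over the great circle $w$. Define functions on $\calO$ by
\begin{align}
q_0&=\tfrac12\,\calI(q),\qquad
q_1=-\tfrac14\,\calI\big(3q+\partial_rq+\tfrac12\DS q\big),\label{eq:q01}\\
q_2&=\tfrac18\,\calI\big(9q-q^2+7\partial_rq+\partial_r^2q+\tfrac94\DS q+\tfrac12\DS\partial_rq+\tfrac18\DS^2q\big)+W,\label{eq:q2}\\
W&=-\frac1{32\pi^2}\int_0^{2\pi}t\int_0^{2\pi}\big\{\phi_{t+s}^*(q/|\xi|),\phi_s^*(q/|\xi|)\big\}\,ds\,dt\ \Big|_{|\xi|=1}.\label{eq:W}
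\end{align}

\begin{theorem}\label{thm:main}
One has $\mu_{k,j}=O(1/k)$, and every $\varphi\in C^\infty(\R)$ gives a complete asymptotic expansion
\[
\frac1{d_k}\sum_{j=1}^{d_k}\varphi(k\mu_{k,j})\sim\sum_{\ell\ge0}\beta_\ell(\varphi)\,k^{-\ell},\qquad k\to\infty .
\]
Its first coefficients are
\begin{equation}\label{eq:betas}
\begin{gathered}
\beta_0(\varphi)=\int_\calO\varphi(q_0)\,dw,\qquad
\beta_1(\varphi)=\int_\calO\varphi'(q_0)\big(q_1+\tfrac14\DO q_0\big)\,dw,\\
\beta_2(\varphi)=\int_\calO\big(\varphi'(q_0)\,\Gamma_1+\varphi''(q_0)\,\Gamma_2\big)\,dw,
\end{gathered}
\end{equation}
where
\begin{equation}\label{eq:Gammas}
\begin{aligned}
\Gamma_1&=q_2-\tfrac14\DO q_1-\tfrac7{96}\DO^2q_0,\\
\Gamma_2&=\tfrac7{96}(\DO q_0)^2+\tfrac5{96}\DO|\nabla q_0|^2+\tfrac14q_1\DO q_0
+\tfrac12\big(q_1^2+\nabla q_0\cdot\nabla q_1+D_2(q_0,q_0)\big).
\end{aligned}
\end{equation}
\end{theorem}

When $q|_{\Sph}$ is odd, $q_0=0$ and $q_1=-\frac14\calI(\partial_rq)$. The same proof then describes the clusters on a finer scale.

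\begin{theorem}\label{thm:odd}
If $q|_{\Sph}$ is odd, then $\mu_{k,j}=O(k^{-2})$, and for every $\varphi\in C^\infty(\R)$ there is a complete expansion
\[
\frac1{d_k}\sum_{j=1}^{d_k}\varphi(k^2\mu_{k,j})\sim\int_\calO\varphi(q_1)\,dw+\frac1k\int_\calO\varphi'(q_1)\big(q_2+\tfrac14\DO q_1\big)\,dw+\cdots .
\]
\end{theorem}

\begin{remark}\label{rem:corr}
These are Theorems 1.7 and 1.8 of \cite{PUV} (arXiv version of December 2024), with the following corrections.
\begin{enumerate}
\item The formulas printed there for $\beta_1,\beta_2,\Gamma_1,\Gamma_2$ contain $\calI(q)$ where $q_0=\calI(q)/2$ is needed.
\item The coefficients $9,-1,7,\frac94$ in \eqref{eq:q2} replace $\frac{307}{32},2,5,\frac98$. In making this comparison we have converted the sign of $\DS$, since the formulas for $q_1,q_2$ in \cite{PUV} use the nonpositive Laplacian.
\item In the leading term of the odd case, the factor $-\frac14$ belongs inside $\varphi$.
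\end{enumerate}
Appendix \ref{app} shows that the printed $\beta_1$ and $\beta_2$ already fail for constant $q$.
\end{remark}

\subsection{Outline of the proof}

For $g\in SO(3)$ let $U_gf=f\circ g^{-1}$ and $P^g=U_g^{-1}PU_g$. Let $\psi_k\in\calH_k$ be $(x_1+ix_2)^k$ divided by its $L^2$ norm. The \emph{Berezin symbol} \cite{B,U} of an operator $P$ is
\[
\frakS_P(g,k)=\inner{P^g\psi_k}{\psi_k}=\inner{PU_g\psi_k}{U_g\psi_k}.
\]
It depends on $g$ only through $w=g\np\in\calO$, where $\np=(0,0,1)$, and we regard it as a function of either variable. By Schur's lemma, the mean over $g$ of the projections onto the vectors $U_g\psi_k$ is $d_k^{-1}$ times the identity of $\calH_k$. So if $P$ preserves $\calH_k$,
\begin{equation}\label{eq:trace}
\frac1{d_k}\Tr(P|_{\calH_k})=\int_\calO\frakS_P(w,k)\,dw .
\end{equation}
As in \cite{PUV} there are three steps. The simplifications are in the first and the third.

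\subsubsection{The symbol of $\Lambda_q$}
The Dirichlet to Neumann operators of concentric balls obey a Riccati equation, familiar from \cite{LU} and from layer stripping \cite{SCII}. Its expectation in the state $U_g\psi_k$ is a scalar equation $d_ks+\dot s=v$, which gives the symbol by substitution (Section \ref{sec:symbol}). This replaces the Neumann series, its remainder estimates and the stationary phase computations of \cite{PUV}.

\subsubsection{Averaging}
The method of Weinstein and Guillemin reduces the problem to an operator $B$ of order zero that preserves each $\calH_k$. This step is essentially the one in \cite{PUV}, and Section \ref{sec:average} includes its proof.

\subsubsection{Taylor's formula}
The number $\frakS_{\varphi(B)}$ is the integral of $\varphi$ against a probability measure with mean $\frakS_B$ and width $O(k^{-1/2})$. We expand $\varphi$ about the mean. The central moments satisfy a recursion that comes from Parseval's identity in $\calH_k$, and this gives both the existence of the expansion and its coefficients (Section \ref{sec:proofs}). It replaces the passage to Berezin--Toeplitz operators and the transport equations for the symbol of $e^{itB}$. The idea of expanding in the fluctuations of a spin coherent state appears in Kriel and Scholtz \cite{KS}, who state the size of the moments and work to first order.

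\section{The Berezin symbol of $\Lambda_q$}\label{sec:symbol}

Put $S=\Lambda_q-\Lambda_0$. In this section we prove the following.

\begin{theorem}\label{thm:symbol}
We have $S\in\Psi^{-1}$, $\sigma_S=q/(2|\xi|)$ and, uniformly on $\calO$,
\[
k\,\frakS_S=q_0+q_1k^{-1}+(q_2-W)k^{-2}+O(k^{-3}).
\]
\end{theorem}

Let $\frakR^m$ be the set of operators in $\Psi^m$ that commute with $\Lambda_0$. Their principal symbols are invariant under $\phi_t$, so on $|\xi|=1$ they are functions on $\calO$. By (B) and $e^{2\pi i\Lambda_0}=I$, the average
\[
P^\av=\frac1{2\pi}\int_0^{2\pi}P(t)\,dt
\]
of $P\in\Psi^m$ lies in $\frakR^m$, and its principal symbol is the average of $\sigma_P$ along the flow. Clearly $\frakS_{P^\av}=\frakS_P$.

The angular momentum operators $(J_1,J_2,J_3)=-i\,x\times\partial_x$ lie in $\frakR^1$ and have principal symbols $|\xi|w_j$. With $J_\pm=J_1\pm iJ_2$,
\begin{equation}\label{eq:hw}
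J_-^*=J_+,\qquad J_+\psi_k=0,\qquad J_3\psi_k=\Lambda_0\psi_k=k\psi_k .
\end{equation}
These relations give a quick proof of a known fact \cite{U}.

\begin{lemma}\label{lem:exist}
If $P\in\Psi^{-m}$ with $m\ge0$, then $k^m\frakS_P\sim\sum_{j\ge0}a_jk^{-j}$ in $C^\infty(\calO)$, and $a_0$ is the flow average of $\sigma_P$ on $|\xi|=1$.
\end{lemma}

\begin{proof}
Replacing $P$ by $\Lambda_0^mP^\av$, we may assume $P\in\frakR^0$. Extend its principal symbol $p\in C^\infty(\calO)$ to $\R^3$ as $\chi(|w|)p(w/|w|)$, with a fixed cutoff $\chi$. Taylor's formula at $\np$ with integral remainder gives smooth functions $p_j$ such that
\[
p-p(\np)=p_1\,(w_1+iw_2)+(w_1-iw_2)\,p_2+p_3\,(w_3-1).
\]
Using a fixed quantization and then averaging, we get $P_j\in\frakR^0$ with principal symbols $p_j|_\calO$. The symbol of order one of
\[
P'=\Lambda_0\big(P-p(\np)\big)-P_1J_+-J_-P_2-P_3(J_3-\Lambda_0)
\]
vanishes, so $P'\in\frakR^0$. By \eqref{eq:hw},
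\[
\inner{P\psi_k}{\psi_k}=p(\np)+k^{-1}\inner{P'\psi_k}{\psi_k}.
\]
The map $P\mapsto P'$ takes smooth families to smooth families. Apply it $N$ times to the family $P^g$. We obtain $N$ terms of the expansion, starting with $p(g\np)$, and a remainder $k^{-N}\inner{R_g\psi_k}{\psi_k}$, where $R_g$ is a smooth family in $\Psi^0$. Every $g$-derivative of $R_g$ is uniformly bounded on $L^2$, so the remainder is $O(k^{-N})$ in $C^\infty$.
\end{proof}

\begin{lemma}\label{lem:mult}
The operator of multiplication by $f\in C^\infty(\Sph)$ has Berezin symbol
\[
\frakS_f=\calI\Big(f-\frac{\DS f}{4k}+\frac{6\DS f+\DS^2f}{32k^2}\Big)+O(k^{-3}).
\]
\end{lemma}

\begin{proof}
Direct differentiation gives
\[
\DS(1-x_3^2)^k=2k(2k+1)(1-x_3^2)^k-4k^2(1-x_3^2)^{k-1}.
\]
Since the left side has integral zero, normalizing yields $\DS|\psi_k|^2=2k(2k+1)(|\psi_k|^2-|\psi_{k-1}|^2)$. Integrate against $f\circ g$ to get
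\[
\frakS_{\DS f}(g,k)=2k(2k+1)\big(\frakS_f(g,k)-\frakS_f(g,k-1)\big).
\]
Now insert $\frakS_f\sim\calI(f)+a_1(f)k^{-1}+a_2(f)k^{-2}+\cdots$ from Lemma \ref{lem:exist}. The coefficients of $k^0$ and $k^{-1}$ give $\calI(\DS f)=-4a_1(f)$ and $a_1(\DS f)=-6a_1(f)-8a_2(f)$, which is the claim.
\end{proof}

For $t\le0$ let $V_t(x)=e^{2t}q(e^tx)$, so that $V_0=q$. A dot denotes $d/dt$.

\begin{lemma}\label{lem:riccati}
For $t\le0$ near $0$, the operators $S_t=\Lambda_{V_t}-\Lambda_0$ form a smooth family of bounded maps $H^{m-1/2}(\Sph)\to H^{m+1/2}(\Sph)$, $m=1,2$. On $C^\infty(\Sph)$ they satisfy
\begin{equation}\label{eq:riccati}
\dot S_t+S_t+\Lambda_0S_t+S_t\Lambda_0=V_t|_{\Sph}-S_t^2 .
\end{equation}
\end{lemma}

\begin{proof}
The maps $-\Delta+V_t:H^{m+2}(\Ball)\cap H^1_0(\Ball)\to H^m(\Ball)$ are smooth in $t$ and invertible at $t=0$. So they have inverses $G_t$ that are smooth in $t$ near $0$. Let $E:H^{m-1/2}(\Sph)\to H^m(\Ball)$ be harmonic extension. The solution with potential $V_t$ and boundary value $f$ is $Ef-G_tV_tEf$. Hence $S_tf=-\partial_r(G_tV_tEf)|_{\Sph}$, and the trace theorem gives the first assertion.

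Let $u$ solve $(-\Delta+q)u=0$ with an arbitrary smooth boundary value, and put $f_t(x)=u(e^tx)$ for $x\in\Sph$. The function $u(e^t\,\cdot)$ solves the equation with potential $V_t$, so $\dot f_t=\Lambda_{V_t}f_t$. In polar coordinates the equation for $u$ reads $\ddot f_t+\dot f_t=(\DS+V_t)f_t$. Therefore
\[
\big(\dot S_t+\Lambda_{V_t}^2+\Lambda_{V_t}\big)f_t=\big(\Lambda_0^2+\Lambda_0+V_t\big)f_t .
\]
As $f_0$ is arbitrary, this is \eqref{eq:riccati} at $t=0$. Replacing $q$ by $V_\tau$ gives it at $t=\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:symbol}]
The operator $S=S_0$ is a classical $\Psi$DO by (A), and then so is $\dot S_0$ by \eqref{eq:riccati}. Both are bounded from $H^{1/2}$ to $H^{3/2}$, so both lie in $\Psi^{-1}$. The symbols of order zero in \eqref{eq:riccati} now give $2|\xi|\sigma_S=q$.

Take Berezin symbols in \eqref{eq:riccati}. With $s=\frakS_{S_t}$ and $v=\frakS_{V_t}-\frakS_{S_t^2}$ we get $d_ks+\dot s=v$, and so
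\[
s=\frac v{d_k}-\frac{\dot v}{d_k^2}+\frac{\ddot v}{d_k^3}-\frac{\partial_t^3s}{d_k^3}.
\]
Since $\|U_g\psi_k\|_{H^a}=O(k^a)$ for every real $a$, an operator bounded from $H^{1/2}$ to $H^{1/2+j}$ has Berezin symbol $O(k^{-j})$. Thus $\partial_t^3s=O(k^{-1})$, and the $t$-derivatives of $\frakS_{S_t^2}$ are $O(k^{-2})$. At $t=0$, Lemma \ref{lem:exist} gives $\frakS_{S^2}=\calI(q^2)/(4k^2)+O(k^{-3})$, and on $\Sph$
\[
\dot V_0=2q+\partial_rq,\qquad \ddot V_0=4q+5\partial_rq+\partial_r^2q .
\]
Consequently, up to $O(k^{-3})$,
\begin{align*}
k\,\frakS_S&=\Big(\frac12-\frac1{4k}+\frac1{8k^2}\Big)\frakS_q-\Big(\frac1{4k}-\frac1{4k^2}\Big)\frakS_{\dot V_0}+\frac{\frakS_{\ddot V_0}-\calI(q^2)}{8k^2}\\
&=\frac12\frakS_q-\frac1{4k}\frakS_{3q+\partial_rq}+\frac1{8k^2}\,\calI\big(9q-q^2+7\partial_rq+\partial_r^2q\big).
\end{align*}
Applying Lemma \ref{lem:mult} to the first two terms gives the coefficients in \eqref{eq:q01} and \eqref{eq:q2}.
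\end{proof}

\section{Averaging}\label{sec:average}

\begin{proposition}\label{prop:average}
For each $N\ge5$ there is a self-adjoint $Q\in\frakR^{-1}$ such that
\begin{enumerate}
\item[(a)] the ordered eigenvalues $\nu_{k,j}$ of $Q|_{\calH_k}$ satisfy $\mu_{k,j}=\nu_{k,j}+O(k^{-N})$, uniformly in $j$;
\item[(b)] $\frakS_{\Lambda_0Q}=q_0+q_1k^{-1}+q_2k^{-2}+O(k^{-3})$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider $\Lambda_0+Q+R$ with self-adjoint $Q\in\frakR^{-1}$ and $R\in\Psi^{-n}$, $n\ge1$. The operator
\[
F_R=\frac i{2\pi}\int_0^{2\pi}t\,R(t)\,dt\in\Psi^{-n}
\]
is skew-adjoint, and integration by parts gives $[F_R,\Lambda_0]=R^\av-R$. Each commutator with $F_R$ lowers the order by $n+1$. Expanding the exponentials, we find
\[
e^{F_R}(\Lambda_0+Q+R)e^{-F_R}\equiv\Lambda_0+(Q+R^\av)\pmod{\Psi^{-n-2}}.
\]
Start from $Q=0$ and $R=S$. After finitely many steps, $\Lambda_q$ is unitarily equivalent to $\Lambda_0+Q+R$ with $R\in\Psi^{-N}$. For some $C$, this operator lies between the two operators $\Lambda_0+Q\pm C(1+\Lambda_0)^{-N}$. These preserve each $\calH_k$, and for large $k$ their eigenvalues of index $k^2+j$ are $k+\nu_{k,j}\pm C(1+k)^{-N}$, because $\nu_{k,j}=O(1/k)$. The min-max principle gives (a).

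For (b), put $F=F_S$. Modulo $\Psi^{-5}$, the first step produces
\[
\Lambda_0+S+[F,\Lambda_0+S]+\tfrac12[F,[F,\Lambda_0]]=\Lambda_0+S^\av+\tfrac12[F,S+S^\av].
\]
Since $F^\av=i\pi S^\av$, we have $[F,S^\av]^\av=[F^\av,S^\av]=0$. So from the second step on,
\[
Q\equiv S^\av+\tfrac12[F,S]^\av\pmod{\Psi^{-5}}.
\]
The operator $\frac12[F,S]\in\Psi^{-3}$ has principal symbol $-\frac1{4\pi}\int_0^{2\pi}t\{\phi_t^*\sigma_S,\sigma_S\}\,dt$, whose flow average on $|\xi|=1$ is $W$. Now (b) follows from Lemma \ref{lem:exist} and Theorem \ref{thm:symbol}.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

It remains to prove a general trace formula, which is Theorem 4.1 of \cite{PUV}. In its statement and proof, the $q_j$ are the coefficients of the symbol of $B$.

\begin{theorem}\label{thm:general}
Let $B\in\frakR^0$ be self-adjoint, with $b=\frakS_B\sim\sum_jq_jk^{-j}$, and let $\varphi\in C^\infty(\R)$. Then $d_k^{-1}\Tr\varphi(B|_{\calH_k})$ has a complete expansion in powers of $1/k$, whose first three coefficients are given by \eqref{eq:betas} and \eqref{eq:Gammas}.
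\end{theorem}

\subsection{The symbol of a product}

Let $X_j$ be the left-invariant vector fields on $SO(3)$ with $U_{\exp tX_j}=e^{-itJ_j}$, and put $\partial=X_1+iX_2$, $\dbar=X_1-iX_2$. Then $\partial P^g=i[J_+,P^g]$. The map $y\mapsto g\exp(y_1X_1+y_2X_2)\np$ gives normal coordinates on $\calO$ at $g\np$, and $[X_1,X_2]=X_3$ annihilates functions on $\calO$. Hence, for real $u,v\in C^\infty(\calO)$,
\begin{equation}\label{eq:dict}
\operatorname{Re}(\dbar u\,\partial v)=\nabla u\cdot\nabla v,\qquad
\dbar\partial u=-\DO u,\qquad |\partial^2u|^2=8D_2(u,u).
\end{equation}
Recall that $\calH_k$ has an orthonormal basis $e_0=\psi_k,e_1,\dots,e_{2k}$ with
\[
J_+e_m=\sqrt{m(2k+1-m)}\;e_{m-1},\qquad 1\le m\le2k .
\]
Each of these coefficients is at least $\sqrt{2k}$. Put $\kappa_m=\prod_{l=1}^ml(2k+1-l)$, so that $\kappa_0=1$, $\kappa_1=2k$, $\kappa_2=8k^2-4k$ and $\kappa_m\ge(2k)^m$.

The next formula is the known invariant star product of the sphere (see \cite{P,MS}), with a remainder estimate.

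\begin{lemma}\label{lem:product}
For $P,R\in\frakR^0$ and $N\ge1$, uniformly on $SO(3)$,
\[
\frakS_{PR}=\sum_{m=0}^{N-1}\frac{\dbar^m\frakS_P\;\partial^m\frakS_R}{\kappa_m}+O(k^{-N}).
\]
\end{lemma}

\begin{proof}
Since $J_+\psi_k=0$, we have $(\partial^mR^g)\psi_k=i^mJ_+^mR^g\psi_k$. Pairing with $\psi_k$ gives
\[
\partial^m\frakS_R=i^m\sqrt{\kappa_m}\,\inner{R^g\psi_k}{e_m}.
\]
Taking norms instead, with $m=N$, gives
\[
(2k)^N\sum_{m\ge N}|\inner{R^g\psi_k}{e_m}|^2\le\|J_+^NR^g\psi_k\|^2\le\|\partial^NR^g\|^2=O(1).
\]
The same holds for $P^*$, whose symbol is $\overline{\frakS_P}$. Expand $\frakS_{PR}=\inner{R^g\psi_k}{(P^*)^g\psi_k}$ in the basis $e_m$, and bound the terms with $m\ge N$ by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The central moments}

Let $\rho=\rho_{g,k}$ be the spectral measure of $B$ in the unit vector $U_g\psi_k$. It is a probability measure on $[-\|B\|,\|B\|]$ with mean $b$, and $\frakS_{\varphi(B)}=\int\varphi\,d\rho$. Its central moments are
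\[
M_n=\int(\lambda-b)^n\,d\rho(\lambda);\qquad\text{in particular } M_0=1,\quad M_1=0 .
\]
Each $M_n$ is a polynomial in $\frakS_B,\dots,\frakS_{B^n}$. By Lemma \ref{lem:exist} it has a complete expansion in $C^\infty(\calO)$ in integer powers of $1/k$. Therefore a uniform bound $M_n=O(k^{-a})$ implies the bound $O(k^{-\lceil a\rceil})$ for $M_n$ and for all of its derivatives.

\begin{lemma}\label{lem:moments}
For every $n$ we have $M_n=O(k^{-\lceil n/2\rceil})$. With $\gamma=|\nabla b|^2$, and up to $O(k^{-3})$,
\[
M_2=\frac\gamma{2k}+\frac{D_2(b,b)}{k^2},\qquad
M_3=\frac{2\nabla b\cdot\nabla\gamma+\gamma\,\DO b}{4k^2},\qquad
M_4=\frac{3\gamma^2}{4k^2}.
\]
\end{lemma}

\begin{proof}
For a constant $c$, the binomial theorem gives $\frakS_{(B-c)^n}=\sum_j\binom nj(b-c)^jM_{n-j}$. Apply Lemma \ref{lem:product} to $P=B-c$ and $R=(B-c)^n$. The error is bilinear in $(P,R)$, hence uniform for $|c|\le\|B\|$. Given $(g,k)$, choose $c=b(g,k)$. The terms with $m=0$ or $j>m$ vanish at that point, and there
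\begin{equation}\label{eq:recursion}
M_{n+1}=\sum_{m=1}^{N-1}\ \sum_{j=0}^{\min(m,n)}\binom nj\frac{\dbar^mb}{\kappa_m}\;\partial^m\big[(b-c)^jM_{n-j}\big]+O(k^{-N}).
\end{equation}
Suppose the bound holds for $M_0,\dots,M_n$, and hence for their derivatives. Then the $(m,j)$ term is $O(k^{-m-(n-j)/2})$, which is $O(k^{-(n+1)/2})$ because $j\le m$ and $m\ge1$. Taking $N>n$ completes the induction.

For $N=3$ and $n=1,2,3$, formula \eqref{eq:recursion} reads, up to $O(k^{-3})$,
\[
M_2=\frac{|\partial b|^2}{2k}+\frac{|\partial^2b|^2}{8k^2},\qquad
M_3=\frac{\dbar b\,\partial M_2}{2k}+\frac{(\partial b)^2\,\dbar^2b}{4k^2},\qquad
M_4=\frac{3|\partial b|^2M_2}{2k}.
\]
Both sides of the first identity have expansions in $C^\infty$, so we may differentiate it: $\partial M_2=\partial\gamma/(2k)+O(k^{-2})$. Differentiating $\gamma=\partial b\,\dbar b$ gives $(\partial b)^2\dbar^2b=\partial b\,\dbar\gamma+\gamma\,\DO b$. The stated formulas now follow from \eqref{eq:dict}.
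\end{proof}

\subsection{Computation of the $\beta_\ell$}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Integrate Taylor's formula for $\varphi$ at $b$ against $\rho$:
\[
\Big|\frakS_{\varphi(B)}-\sum_{n<2N}\frac{\varphi^{(n)}(b)}{n!}M_n\Big|
\le\frac{M_{2N}}{(2N)!}\max_{|\lambda|\le\|B\|}|\varphi^{(2N)}(\lambda)|=O(k^{-N}).
\]
Since $b$ and the $M_n$ have complete expansions, so does $\frakS_{\varphi(B)}$, uniformly on $\calO$. By \eqref{eq:trace}, so does the normalized trace.

For $N=3$, Lemma \ref{lem:moments} gives, up to $O(k^{-3})$,
\[
\frakS_{\varphi(B)}=\varphi(b)+\varphi''(b)\Big(\frac\gamma{4k}+\frac{D_2(b,b)}{2k^2}\Big)+\frac{Z}{k^2},
\]
where
\[
Z=\varphi'''(b)\big(\tfrac1{12}\nabla b\cdot\nabla\gamma+\tfrac1{24}\gamma\,\DO b\big)+\tfrac1{32}\varphi^{(4)}(b)\,\gamma^2 .
\]
All integrals below are over $\calO$ with respect to $dw$. For $h\in C^\infty(\R)$ and real $u,v\in C^\infty(\calO)$, Green's formula gives
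\begin{equation}\label{eq:green}
\int h'(u)\nabla u\cdot\nabla v=\int h(u)\DO v,\qquad
\int h'(u)|\nabla u|^2v=\int h(u)\big(v\,\DO u-\nabla u\cdot\nabla v\big).
\end{equation}
We use these with $u=b$ to remove first $\varphi^{(4)}$ and then $\varphi'''$:
\begin{align*}
\int Z&=\int\varphi'''(b)\big(\tfrac5{96}\nabla b\cdot\nabla\gamma+\tfrac7{96}\gamma\,\DO b\big)\\
&=\int\varphi''(b)\big(\tfrac5{96}\DO\gamma+\tfrac7{96}(\DO b)^2\big)-\tfrac7{96}\int\varphi'(b)\,\DO^2b .
\end{align*}
In this integral and in the $D_2$ term we may replace $b$ by $q_0$, since both carry the factor $k^{-2}$. By \eqref{eq:green} the other terms integrate to $\int\big(\varphi(b)+\frac1{4k}\varphi'(b)\DO b\big)$, which up to $O(k^{-3})$ is
\[
\beta_0(\varphi)+\frac{\beta_1(\varphi)}k+\frac1{k^2}\int\Big(\varphi'(q_0)\big(q_2+\tfrac14\DO q_1\big)+\varphi''(q_0)\big(\tfrac12q_1^2+\tfrac14q_1\DO q_0\big)\Big).
\]
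Collect the coefficients of $k^{-2}$ and add $\frac12\int\big(\varphi''(q_0)\nabla q_0\cdot\nabla q_1-\varphi'(q_0)\DO q_1\big)$, which is zero by \eqref{eq:green}. The result is $\int\big(\varphi'(q_0)\Gamma_1+\varphi''(q_0)\Gamma_2\big)$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $N\ge5$, take $Q$ from Proposition \ref{prop:average}, and let $B=\Lambda_0Q\in\frakR^0$. By part (a), the numbers $k\mu_{k,j}$ are bounded and
\[
\frac1{d_k}\sum_{j=1}^{d_k}\varphi(k\mu_{k,j})=\frac1{d_k}\Tr\varphi(B|_{\calH_k})+O(k^{1-N}).
\]
Theorem \ref{thm:general} expands the right side, and part (b) identifies $q_0,q_1,q_2$. The left side does not depend on $N$, so the expansions for different $N$ are compatible. Since $N$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
The principal symbol of $\Lambda_0Q$ is now $q_0=0$, so $Q\in\frakR^{-2}$. Repeat the argument with $B=\Lambda_0^2Q$, whose Berezin symbol is $q_1+q_2k^{-1}+\cdots$. The error in the comparison becomes $O(k^{2-N})$.
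\end{proof}

\appendix

\section{Constant potentials}\label{app}

This example supports Remark \ref{rem:corr} and is not used in the proofs. Let $q\equiv c>0$. The solution with boundary value $Y\in\calH_k$ is a multiple of $r^{-1/2}I_{k+1/2}(\sqrt c\,r)\,Y$, where $I_\nu$ is the modified Bessel function. So all the shifts in the $k$-th cluster equal
\[
\mu_k=\sqrt c\;\frac{I_{k+3/2}(\sqrt c)}{I_{k+1/2}(\sqrt c)}>0 .
\]
The recurrence $I_{\nu-1}(x)-I_{\nu+1}(x)=2\nu I_\nu(x)/x$ gives $\mu_k=c/(2k+3+\mu_{k+1})$, and hence
\[
k\mu_k=\frac c2-\frac{3c}{4k}+\frac{9c-c^2}{8k^2}+O(k^{-3}).
\]
This agrees with \eqref{eq:q01} and \eqref{eq:q2}, as $W=0$ here. For $\varphi(\lambda)=\lambda^2$ it gives $\beta_1=-\frac34c^2$, whereas the formula printed in \cite{PUV} gives $-\frac32c^2$. For $\varphi(\lambda)=\lambda$ it gives $\beta_2=\frac18(9c-c^2)$, whereas the printed formula gives $\frac18\big(\frac{307}{32}c+2c^2\big)$.

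\end{document}
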